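# Canonizing graphs of bounded rank-width by sorting strong components

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

A *canonical labeling* for a class of graphs orders the vertices of each graph in the class so that, whenever $G\cong G'$, the order-preserving bijection is an isomorphism. A *TC circuit* uses NOT gates and AND, OR and majority gates of unbounded fan-in.

**Previous results.** Grohe and Schweitzer [5] gave the first polynomial-time isomorphism test for graphs of bounded rank-width. For rank-width $k$, Grohe and Neuen [4] proved that the $(3k+4)$-dimensional Weisfeiler–Leman algorithm (WL) suffices, and obtained canonization in time $n^{O(k)}$.

The main theorem of Levet, Rombach and Sieger [7] gives a canonical labeling by TC circuits of depth $O(\log^2 n)$ and size $n^{O(16^k)}$. They first use flip extensions and a pebble game to show that $(6k+3)$-WL identifies these graphs in $O(\log n)$ rounds. They then call parallel WL inside a recursive canonizer. I know of no later simplification or improvement, although I could not search the literature.

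**What is new.** We give a direct proof of their main theorem, with better bounds.

> **Theorem 1.** For $k\ge1$, a canonical labeling of $n$-vertex graphs of rank-width at most $k$ is computed by TC circuits of depth $O(\log n)$ and size $n^{O(k)}$. The implied constants are absolute, and the circuits are logspace uniform for each fixed $k$.

For fixed $k$, this improves $\mathsf{TC}^2$ to $\mathsf{TC}^1$. The proof, in Sections 2 and 3, uses no WL, logic, games or flip functions, and it imports no theorem about rank-width. One matrix formula splits the graph into independent blocks, and a dynamic program sorts them.

Section 4 is not needed for Theorem 1. It shows that the same three lemmas also give the WL theorem of [7].

**Credit.** Describing a cut by row and column bases, and choosing these bases compatibly along a decomposition, are ideas of Grohe and Neuen [4]. Lemma 3 is due to Courcelle and Kanté [3] and is also used in [7]; I include a proof. As I recall, low-rank sets are described as closed sets of an auxiliary digraph in work on low rank MSO [1]. Sorting canonized parts is the classical method for trees.

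## 2. Three lemmas

Let $G$ have vertex set $V=\{1,\dots,n\}$, with $n\ge2$, and adjacency matrix $A$ over $\mathbb F_2$. We write $A[x,y]$ for the submatrix with rows $x$ and columns $y$, which may be vertices, tuples or sets. Put $\overline X=V\setminus X$ and $\rho(X)=\operatorname{rank}A[X,\overline X]$.

A *decomposition* is a rooted binary tree whose nodes are subsets of $V$. The root is $V$, the leaves are singletons, and each inner node is the disjoint union of its two children. Its *width* is the maximum of $\rho$ over its nodes. The *rank-width* of $G$ is the least width of a decomposition.

### Frames and blocks

A *frame* is a pair $p=(a,b)$ of vertex tuples of the same length, at most $2k$, such that $A[a,b]$ is invertible. It predicts adjacency by the formula

$$P_p(u,v)=A[u,b]\;A[a,b]^{-1}\,A[a,v].$$

We allow the empty frame $\varnothing$, for which $P_\varnothing=0$.

Let $D_p$ be the digraph on $V$ with an arc $u\to v$ whenever $A[u,v]\ne P_p(u,v)$. Its strongly connected components are the *$p$-blocks*, and $B_p(v)$ is the block containing $v$. Let $h_p(v)$ be the number of vertices reachable from $v$ in $D_p$, including $v$. This number is constant on each block. The *$p$-color* of $v$ is

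$$\bigl(h_p(v),\,A[v,a],\,A[v,b]\bigr).$$

**Lemma 1.**

(a) Each vertex of $p$ forms a singleton $p$-block.

(b) The adjacency of two vertices in different $p$-blocks is determined by their $p$-colors and the matrix $A[a,b]$, by a rule that is the same for all graphs.

*Proof.* (a) We have $P_p(a_i,v)=A[a_i,v]$ and $P_p(u,b_i)=A[u,b_i]$. So no arc leaves $a_i$ and no arc enters $b_i$.

(b) Name the two vertices $u,v$ so that $h_p(u)\le h_p(v)$. If $u\to v$ were an arc, then $u$ would reach everything that $v$ reaches, while $v$ would not reach $u$. This would give $h_p(u)>h_p(v)$. Hence $A[u,v]=P_p(u,v)$. ∎

### The frame of a cut

Let $\beta(X)$ list, in increasing order, the vertices of $X$ whose row in $A[X,\overline X]$ is not in the span of the earlier rows. These rows form a basis of the row space. Put $p(X)=(\beta(X),\beta(\overline X))$.

**Lemma 2.**

(a) If $\rho(X)\le2k$, then $p(X)$ is a frame and $X$ is a union of $p(X)$-blocks.

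(b) Let $X=X_1\sqcup X_2$, where all three sets have $\rho\le2k$. Then each $p(X_i)$-block inside $X_i$ is a singleton or contains no vertex of $p(X)$, $p(X_1)$ or $p(X_2)$.

*Proof.* (a) Write $p(X)=(a,b)$. Then $a$ indexes a row basis and $b$ a column basis of $A[X,\overline X]$, so both have length $\rho(X)$. Write $A[X,\overline X]=\Lambda\,A[a,\overline X]$. The matrix $A[X,b]=\Lambda\,A[a,b]$ has rank $\rho(X)$. Therefore $A[a,b]$ is invertible and $\Lambda=A[X,b]A[a,b]^{-1}$. Thus the prediction is correct on $X\times\overline X$, and no arc leaves $X$.

(b) A linear dependence among rows of $A[Y,\overline Y]$ survives the deletion of columns. Consequently,

$$Y\subseteq Z\quad\Longrightarrow\quad\beta(Z)\cap Y\subseteq\beta(Y).\tag{1}$$

The three frames consist of tuples $\beta(Z)$, where $Z$ is one of $X,X_1,X_2$ or their complements. Each such $Z$ contains $X_i$ or is disjoint from it. By (1), any vertex of these frames that lies in $X_i$ belongs to $\beta(X_i)$. By Lemma 1(a), it forms a singleton $p(X_i)$-block. ∎

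### Balancing

**Lemma 3.** A graph of rank-width at most $k$ has a decomposition of width at most $2k$ and height at most $H:=4\lceil\log_2n\rceil$.

*Proof.* Fix a decomposition of width at most $k$. A *piece* is a nonempty set $S\setminus T$, where $S$ is a node and $T\subseteq S$ is a node or is empty. Its complement is $\overline S\cup T$, so $\rho(S\setminus T)\le\rho(S)+\rho(T)\le2k$.

It suffices to break any piece of size $m\ge2$ into pieces of size at most $m/2$, using at most four levels of binary splits. Splits with an empty side are skipped.

If $T$ is empty, take a minimal node $U\subseteq S$ with $|U|>m/2$. Split $S$ into $S\setminus U$ and $U$, and then split $U$ into its children. This takes two levels.

Otherwise, take the minimal node $U$ with $T\subseteq U\subseteq S$ and $|U\setminus T|>m/2$. Let its children be $U_1\supseteq T$ and $U_2$. Split $S\setminus T$ into $S\setminus U$ and $U\setminus T$, and split the latter into $U_1\setminus T$ and $U_2$. Only $U_2$ can still be too large, and the first case handles it in two more levels. ∎

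## 3. Proof of Theorem 1

The *type* $\operatorname{tp}(x_1,\dots,x_m)$ of a vertex tuple records its length, which pairs of entries are equal, and which are adjacent. It does not record vertex names. Frames and lists occurring inside a tuple are concatenated. We compare types, and the keys defined below, lexicographically in a fixed binary encoding. Ties are broken using the input numbering.

### The algorithm

We compute tables $L_0,M_0,L_1,M_1,\dots,L_H,M_H$, in this order.

- For a frame $p$ and a vertex $v$, the entry $L_d(p,v)$ is either undefined or an ordering of $B_p(v)$.
- For a frame $p$ and a tuple $q$ of at most $12k+1$ vertices, the entry $M_d(p,q)$ is an ordering of a union of $p$-blocks.

If $B_p(v)=\{v\}$, put $L_d(p,v)=(v)$ for every $d$. All other entries of $L_0$ are undefined. Two rules give the remaining entries.

> **Sort: computing $M_d(p,q)$.** Call a vertex $w$ *usable* if $L_d(p,w)$ is defined and $B_p(w)\setminus\{w\}$ contains no vertex of $q$. Its *key* is
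> $$\bigl(h_p(w),\ \operatorname{tp}(q,w),\ \operatorname{tp}(p,w,L_d(p,w))\bigr).$$
> In each $p$-block that has a usable vertex, choose one of least key. Concatenate the lists $L_d(p,w)$ of the chosen vertices in order of their keys.

> **Combine: computing $L_{d+1}(p,v)$.** For each pair of frames $p_1,p_2$, put $q=(p,p_1,p_2,v)$. Concatenate $M_d(p_1,q)$ and $M_d(p_2,q)$, and keep only the first occurrences of vertices of $B_p(v)$. If the resulting list $L$ contains all of $B_p(v)$, it is a *candidate*. Choose a candidate minimizing $\operatorname{tp}(p,v,L)$. If there is none, leave the entry undefined.

The output is $M_H(\varnothing,\varnothing)$.

### The output lists every vertex

Fix a decomposition from Lemma 3. It is used only in the analysis. We show by induction on $d$:

*If the subtree at a node $X$ has height at most $d$, then $L_d(p(X),v)$ is defined for all $v\in X$.*

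If $X$ is a leaf, then $B_{p(X)}(v)=\{v\}$ by Lemma 2(a), and the claim holds.

Now let $X$ have children $X_1,X_2$ of height at most $d$, and put $q=(p(X),p(X_1),p(X_2),v)$. By Lemma 2(b), each $p(X_i)$-block inside $X_i$ contains at most one vertex of $q$. By induction, that vertex is usable; if there is no such vertex, every vertex of the block is usable. Hence $M_d(p(X_i),q)$ contains $X_i$. Since $B_{p(X)}(v)\subseteq X_1\cup X_2$, there is a candidate for $L_{d+1}(p(X),v)$. This completes the induction.

At the root, $p(V)=\varnothing$. So every vertex is usable for $M_H(\varnothing,\varnothing)$, and the output orders all of $V$.

### The output is canonical

We prove two statements for **every** isomorphism $\varphi:G\to G'$ and all $p,q,v$. A prime on a vertex or tuple denotes its image under $\varphi$, and $L'_d,M'_d$ are the tables of $G'$.

**(I$_d$)** $L_d(p,v)$ is defined if and only if $L'_d(p',v')$ is. In that case,
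$$\operatorname{tp}(p,v,L_d(p,v))=\operatorname{tp}(p',v',L'_d(p',v')).$$

**(II$_d$)** Some isomorphism $\psi:G\to G'$ sends $M_d(p,q)$ to $M'_d(p',q')$ entry by entry, and agrees with $\varphi$ on $q$ and on all vertices outside $M_d(p,q)$.

Isomorphisms preserve frames, blocks and colors. So (I$_d$) always holds for singleton blocks, and (I$_0$) follows.

**(I$_d$) implies (II$_d$).** Write $M=M_d(p,q)$ and $M'=M'_d(p',q')$. By (I$_d$), $\varphi$ preserves usability and keys. It therefore maps the vertex set of $M$ onto that of $M'$, and the two sorted sequences of chosen keys are equal.

Let $\psi$ send $M$ to $M'$ entry by entry and agree with $\varphi$ elsewhere. This is a bijection. By equality of the keys, it maps each $p$-block isomorphically onto a $p'$-block and preserves colors. By Lemma 1(b), it also preserves adjacency between blocks, so it is an isomorphism.

Finally, suppose an entry $q_j$ lies in $M$. By the definition of usability, it is the chosen vertex of its block. Its key records both that it equals $q_j$ and its position in the block's list. Hence $\psi(q_j)=q'_j$.

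**(II$_d$) implies (I$_{d+1}$).** Fix $p_1,p_2$ and put $q=(p,p_1,p_2,v)$. Write $N_i=M_d(p_i,q)$ and $N'_i=M'_d(p'_i,q')$.

Apply (II$_d$) to $\varphi$ to get an isomorphism $\psi_2$ sending $q$ to $q'$ and $N_2$ to $N'_2$. Since $q$ includes $p_1$, we have $\psi_2(p_1)=p'_1$. Now apply (II$_d$) to $\psi_2$. This gives an isomorphism $\psi_1$ that sends $q$ to $q'$ and $N_1$ to $N'_1$, and agrees with $\psi_2$ outside $N_1$.

Both maps thus send the complement of $N_1$ onto the complement of $N'_1$. So $\psi_2$, and hence also $\psi_1$, sends the sublist $N_2\setminus N_1$ to $N'_2\setminus N'_1$ entry by entry. Moreover, $\psi_1$ sends $(p,v)$ to $(p',v')$, and therefore $B_p(v)$ onto $B_{p'}(v')$.

It follows that $\psi_1$ sends the list that Combine builds from $p_1,p_2$ to the list it builds from $p'_1,p'_2$. As $\varphi$ is a bijection on frames, the same candidate types occur in both graphs. Their minima are equal, which proves (I$_{d+1}$).

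Statement (II$_H$), with $p=q=\varnothing$, says that the output is canonical.

### The circuit

We may assume $k\le n$. Allocate gates for every pair of tuples that could be a frame, and for every resulting table index. There are $n^{O(k)}$ of these.

*Preprocessing.* The matrix $A[a,b]$ is invertible exactly when no nonzero vector $x$ satisfies $A[a,b]x=0$. In that case, $P_p(u,v)=A[u,b]x$ for the unique $x$ with $A[a,b]x=A[a,v]$. There are at most $4^k\le n^{2k}$ vectors to try, and parity has constant-depth TC circuits. So we find all frames and their digraphs in constant depth. Then $\lceil\log_2n\rceil$ Boolean matrix squarings give reachability and the blocks, and counting gives $h_p$. This is done once.

*One table.* Store a list as the bits "vertex $x$ is in position $j$", with one more bit saying whether it is defined. Types and keys have $O(n^2)$ bits, each computable in constant depth. Lexicographic comparison takes constant depth, and so does selecting a minimum by comparing all pairs. For either rule, we can therefore decide in constant depth whether a vertex occurs in the new list and whether it precedes another vertex. Its position is found by counting its predecessors with majority gates.

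Each of the $2H+2$ tables thus costs constant depth and size $n^{O(k)}$. The total depth is $O(\log n)$ and the total size is $n^{O(k)}$. The wiring is generated by loops over indices of $O(k\log n)$ bits, so it is logspace uniform for fixed $k$. This proves Theorem 1. ∎

For vertex-colored graphs, let types also record the input colors. The proof is unchanged.

## 4. Supplement: the Weisfeiler–Leman bound

> **Theorem 2** ([7]). For fixed $k$, the $(6k+3)$-dimensional WL algorithm distinguishes a graph $G$ of rank-width at most $k$ from every $G'\not\cong G$ in $O(\log n)$ rounds.

We follow the descent strategy of [4, 7], with blocks in place of flips.

In each round of the bijective pebble game, Spoiler lifts a pebble pair, Duplicator chooses a bijection $f:V(G)\to V(G')$, and Spoiler places the pair on some $x,f(x)$. Spoiler wins if the graphs have different orders or the pebbles fail to define a partial isomorphism. We use two standard facts [2, 6].

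- If a first-order formula with counting quantifiers, $m$ variables and quantifier depth $R$ distinguishes the pebbled tuples, then Spoiler wins in $R$ rounds with $m$ pebble pairs.
- If Spoiler wins from the empty position in $R$ rounds with $m+1$ pairs, then $m$-WL distinguishes the graphs in $O(R)$ rounds.

*Proof.* Spoiler has $6k+4$ pairs. He keeps at most $6k$ on frames and one on a vertex $v$. Primes now denote the corresponding objects in $G'$ under the pebbling.

Call a formula *short* if it uses these pebbled vertices as constants, three further variables, and quantifier depth at most $2\lceil\log_2n\rceil+4$. For a pebbled frame $p$, the arc relation of $D_p$ is quantifier-free. Repeated doubling of path lengths gives short formulas for reachability, hence for blocks and colors. A second doubling gives reachability by walks that avoid a block of $v$.

We may assume that both graphs satisfy the same short sentences, and that Duplicator's bijections preserve short formulas with one free variable. Otherwise Spoiler ends the game in $O(\log n)$ further rounds.

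For a set $F$ of pebbled frames, let $C_F(v)$ be the graph induced on $\bigcap_{p\in F}B_p(v)$, rooted at $v$ and carrying the $p$-colors for all $p\in F$. Call the position *$F$-bad* if $C_F(v)\not\cong C_{F'}(v')$. When $F$ is empty, $C_F(v)$ is all of $G$, so the position is $F$-bad.

**Adding a frame.** *Suppose the position is $F$-bad and $p$ is pebbled, and put $E=F\cup\{p\}$. In at most one round, Spoiler can reach an $E$-bad position whose new root lies in $C_F(v)$.*

Suppose the position is not already $E$-bad. Spoiler lifts a spare pair. Duplicator's bijection $f$ maps $C_F(v)$ onto $C_{F'}(v')$. The sets $C_E(w)$, for $w\in C_F(v)$, partition $C_F(v)$, and likewise in $G'$.

Suppose $C_E(w)\cong C_{E'}(f(w))$ for all these $w$. Then each unrooted isomorphism type of part covers equally many vertices on both sides, and so occurs equally often. Match the parts by isomorphisms, one of which sends $v$ to $v'$. Distinct parts lie in distinct $p$-blocks, so Lemma 1(b) gives $C_F(v)\cong C_{F'}(v')$, a contradiction. Hence some $w$ fails, and Spoiler pebbles it as the new $v$.

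**Dropping frames.** *Let $X,X_1,X_2$ be as in Lemma 2(b), and put $F=\{p(X),p(X_1),p(X_2)\}$. An $F$-bad position with $v\in X_i$ is $\{p(X_i)\}$-bad.*

Put $S=B_{p(X_i)}(v)$, and let "color" mean $p(X_i)$-color. Suppose $g:S\to S'$ is an isomorphism preserving root and colors. We show that, for each $p\in F$, the map $g$ preserves adjacency to the entries of $p$ and reachability in $D_p$. Since $h_p(v)=h_{p'}(v')$, it then restricts to an isomorphism $C_F(v)\to C_{F'}(v')$, a contradiction.

The case $|S|=1$ is immediate. Otherwise $S$ avoids all three frames by Lemma 2(b). The same holds for $S'$, because this is a short sentence.

By Lemma 1(b), equally colored vertices of $S$ have the same neighbors outside $S$, and likewise in $S'$. So a vertex's color determines its adjacency to $p$. Short sentences express this dependence, so it is the same in both graphs. Thus $g$ preserves adjacency to $p$, and hence the arcs of $D_p$ inside $S$.

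Equally colored vertices of $S$ also have the same in-neighbors and out-neighbors in $D_p$ outside $S$. Call a walk between vertices of $S$ an *excursion* if its interior is nonempty and lies outside $S$. Whether there is an excursion from $x$ to $y$ depends only on their colors, and likewise in $S'$. For each pair of colors this is a short sentence, so $g$ preserves the existence of excursions. Every walk between vertices of $S$ consists of excursions and arcs inside $S$. Hence $g$ preserves reachability.

**The strategy.** Take a decomposition from Lemma 3. Spoiler maintains a $\{p(X)\}$-bad position with $v\in X$. He starts by pebbling any $v$ and adding the frame $p(V)$.

At a node $X$ with children $X_1,X_2$, he pebbles the children's frames. By (1), all three frames lie in $\beta(X_1)\cup\beta(X_2)\cup\beta(\overline X)$, which has at most $6k$ vertices. He adds the two new frames in turn, which keeps $v$ in $X$. He then retains only the frame of the child containing $v$. This takes at most $6k+2$ rounds per level.

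At a leaf, $B_{p(X)}(v)=\{v\}$. A short sentence states this fact and the color of $v$. Since the position is bad, that sentence fails in $G'$. Spoiler therefore wins in $(6k+2)H+O(\log n)$ rounds in total. ∎
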